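\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avec}{\mathbf a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Flexibility and rigidity in the planar\\ Neumann--Poincar\'e inverse spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which planar domains does the Neumann--Poincar\'e spectrum determine? Ammari and Colbrook found an isospectral pair, and recovered finitely many conformal coefficients within prescribed families. We show that every noncircular ellipse lies in an infinite-dimensional isospectral family of analytic, strictly convex domains, even modulo M\"obius transformations. We then extend stable recovery to infinitely many parameters. On convex cones of exterior conformal maps of dimension $m\le\infty$, the first $m$ eigenvalues determine the map, with Lipschitz constants that are independent of $m$ and uniform down to the disk. Finally, we give noncircular domains for which no prescribed family is needed. A nearly circular Cassini oval is the unique minimiser, modulo M\"obius transformations, of the sum of the positive eigenvalues when the first is fixed. Its spectrum therefore determines it among all smooth Jordan domains.
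\end{abstract}

\section{Introduction}
Ammari and Colbrook \cite{AC} recently showed that the Neumann--Poincar\'e (NP) spectrum can fail to determine a planar domain, and that uniqueness returns in suitable finite-dimensional families. How far do these two phenomena extend? We prove that both are infinite-dimensional. We also find noncircular domains that are determined with no prior restriction on shape.

For a bounded smooth Jordan domain $D$ with outward normal $\nu$, put
\[
 K_D^*\varphi(x)=\frac1{2\pi}\int_{\partial D}\frac{(x-y)\cdot\nu_x}{|x-y|^2}\varphi(y)\dd s_y,
\]
and let $K_D$ be its transpose. The NP spectrum is the spectrum of $K_D^*$ on mean-zero densities, or equivalently of $K_D$ on functions modulo constants. It is real and symmetric about zero \cite{KPS}. We write $\lambda_1\ge\lambda_2\ge\cdots$ for the positive eigenvalues, with multiplicity and padded with zeros.

We use two classical facts. First, let $\Psi(w)=w+\sum_{n\ge0}a_nw^{-n}$ map $\{|w|>1\}$ conformally onto the exterior of $D$, and set
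\begin{equation}\label{eq:grunsky}
 -\log\frac{\Psi(w)-\Psi(z)}{w-z}=\sum_{i,j\ge1}b_{ij}w^{-i}z^{-j},\qquad B_{ij}=\sqrt{ij}\,b_{ij}.
\end{equation}
Then $2\lambda_j=s_j(B)$, the $j$th singular value of the Grunsky matrix $B$; see \cite{Schiffer81} and \cite[Proposition~3.1]{JL}. Second, call two domains \emph{equivalent} if an extended M\"obius transformation $M$ (a M\"obius map or its complex conjugate) carries one boundary onto the other. Then composition with $M$ intertwines one operator $K$ with plus or minus the other, modulo constants. In particular the spectra agree; see \cite{Schiffer57} and \cite[Appendix~C]{AC}.

The closest earlier results are the two principal theorems of \cite{AC}. Theorem~2.1 there gives pairs of inequivalent isospectral lemniscates of degree seven. Theorem~3.2 recovers $m$ real Laurent coefficients from $m$ eigenvalues on a small cone. There $m$ is finite, the higher coefficients are prescribed, and the dependence of the constants on $m$ is left as an open question. For unweighted Hankel operators, G\'erard and Grellier \cite{GG} described the isospectral sets completely. Their picture of eigenvalues supplemented by angles is a model for our first theorem, although we do not use their methods. In the plane, the equality case of the isoperimetric inequality in \cite{CS} characterises the disk. We know of no earlier noncircular smooth domain proved to be determined by its NP spectrum.

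Our first result concerns ellipses of arbitrary eccentricity. Near each one, the complete spectrum forms part of an analytic coordinate system on the space of domains, and infinitely many further coordinates remain free. This gives infinite-dimensional isospectral families and realises every sequence close enough to a geometric one as a spectrum. It also gives local uniqueness for domains with two axes of symmetry. One axis is not enough.

The second result is an inverse theorem on convex cones of Laurent maps with vertex at the disk. The dimension may be infinite, and the aperture, radius and Lipschitz constants do not depend on it. As in \cite{AC}, we integrate a comparison of differentials along segments. The new ingredient is a Chebyshev basis in which all eigenvectors of the Grunsky operator are localised at once.

These results might suggest that only the disk is determined among all domains. Our third result disproves this. Nearly circular Cassini ovals are the only extremals of a sharp inequality between $\lambda_1$ and $\sum_j\lambda_j$, so these two numbers identify them.

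Section~\ref{sec:ellipse} treats ellipses, Section~\ref{sec:cone} proves recovery on cones, and Section~\ref{sec:cassini} treats Cassini ovals. Section~\ref{sec:conclusion} records what remains open. Throughout, $\norm{x}_{\ell^2_s}^2=\sum_nn^{2s}|x_n|^2$.

\section{Isospectral deformations of ellipses}\label{sec:ellipse}
\subsection{Spectral coordinates}
For $0<t<1$, let $J_t(w)=w+t/w$, and let $\Omega_t$ be the ellipse bounded by $J_t(\{|w|=1\})$. Every noncircular ellipse is similar to some $\Omega_t$. Define polynomials and constants by
\[
 P_0=1,\quad P_n(J_t(w))=w^n+t^nw^{-n}\ \ (n\ge1),\quad R_k=P_{k+1}-tP_{k-1},\quad d_n^2=n(1-t^{2n}).
\]
On $\partial\Omega_t$, direct integration gives, for $j\ge0$ and $n\ge1$,
\begin{equation}\label{eq:orth}
 \int P_j\dd P_n=0,\qquad \int P_j\dd\overline{P_n}=-2\pi\ii\,d_n^2\delta_{jn}.
\end{equation}
Let $\mathcal X$ be the real Banach space of complex sequences $\alpha=(\alpha_k)_{k\ge2}$ with $\norm\alpha=\sup_kk^3|\alpha_k|<\infty$. Set
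\[
 f_\alpha(z)=z+\sum_{k\ge2}t^{k/2}\alpha_kR_k(z),\qquad D_{t,\alpha}=f_\alpha(\Omega_t).
\]
We replace the real parts of the even coordinates by eigenvalues:
\[
 \Theta(\alpha)_{2n}=\frac{2t^{-n}\lambda_n(D_{t,\alpha})-1}{d_n^2}+\ii\Im\alpha_{2n},\qquad
 \Theta(\alpha)_{2n+1}=\alpha_{2n+1}.
\]

\begin{theorem}[Spectral coordinates near an ellipse]\label{thm:ellipse}
Fix $t_*<1$. There is $\varepsilon>0$ such that the following hold for all $0<t\le t_*$ and $\norm\alpha,\norm\beta<\varepsilon$.
\begin{enumerate}
\item[(i)] The domain $D_{t,\alpha}$ is analytic and strictly convex. Its NP eigenvalues are simple and nonzero, and $\lambda_n^{1/n}\to t$.
\item[(ii)] The map $\Theta$ is a real-analytic diffeomorphism onto an open subset of $\mathcal X$ containing the ball of radius $\varepsilon/2$, and
$\norm{\Theta(\alpha)-\Theta(\beta)-(\alpha-\beta)}\le\frac12\norm{\alpha-\beta}$.
\item[(iii)] If $D_{t,\alpha}$ and $D_{t,\beta}$ are isospectral, their full NP operators are boundedly similar on $H^s$ for every real $s$.
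\item[(iv)] If $D_{t,\alpha}$ and $D_{t,\beta}$ are equivalent, then $\beta$ is one of $(\alpha_k)$, $(\bar\alpha_k)$, $((-1)^k\alpha_k)$ and $((-1)^k\bar\alpha_k)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Flexibility, realisation and uniqueness]\label{cor:ellipse}
With the same notation:
\begin{enumerate}
\item[(a)] Every $D_{t,\alpha}$, in particular $\Omega_t$, lies in an infinite-dimensional real-analytic manifold of isospectral domains that meets each equivalence class at most four times. If $\alpha$ is real, there is such a manifold consisting of domains symmetric about the real axis.
\item[(b)] Every sequence with $\sup_nn^2|2t^{-n}\lambda_n-1|<\varepsilon(1-t^2)/16$ is the positive NP spectrum of some $D_{t,\alpha}$.
\item[(c)] If $\alpha$ is real and its odd entries vanish, the spectrum determines $(t,\alpha)$ among all parameters of this kind.
\end{enumerate}
\end{corollary}
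\begin{proof}
For (a), fix the coordinates $\Re\Theta_{2n}$ and vary the others, keeping them real in the symmetric case. Part (b) follows from the description of the range of $\Theta$. In (c), the spectrum gives $t$ and then $\Theta(\alpha)$.
\end{proof}

\subsection{Perturbation of graded matrices}
The eigenvalue gaps tend to zero, so we need a relative perturbation estimate. A standard Schur complement reduction supplies it.

\begin{lemma}[Graded perturbations]\label{lem:graded}
Let $0<\kappa<1$ and $A=\diag(A_n)$, where $0<A_{n+1}\le\kappa^2A_n$. On $\ell^2\oplus\ell^2$ put $\mathcal D=A\oplus A$ and $\Sigma=I\oplus(-I)$, and let $e_n$ be the basis vectors of the first summand. There are $\varepsilon_0,C>0$, depending only on $\kappa$, with the following property.

If $\mathcal E$ is real symmetric and $\norm{\mathcal E}<\varepsilon_0$, then $\mathcal D^{1/2}(\Sigma+\mathcal E)\mathcal D^{1/2}$ is injective. Its positive eigenvalues are simple and, in decreasing order, equal $A_n(1+\zeta_n)$. These numbers and suitable eigenvectors $v_n$ satisfy
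\begin{equation}\label{eq:graded}
 |\zeta_n-e_n^{\mathsf T}\mathcal Ee_n|\le C\norm{\mathcal Ee_n}^2,\qquad
 |(v_n-e_n)_j|\le C\norm{\mathcal Ee_n}\kappa^{|j-n|},
\end{equation}
where $j$ is an index in either summand. Each $\zeta_n$ extends holomorphically, with the same bound, to complex symmetric $\mathcal E$ with $\norm{\mathcal E}<\varepsilon_0$.
\end{lemma}
\begin{proof}
Injectivity holds because $\Sigma+\mathcal E$ is invertible. For $\lambda>0$, the substitution $y=\mathcal D^{1/2}v$ gives a bijection between eigenvectors and nonzero solutions of
\[
 (\lambda-\mathcal D\Sigma)y=\mathcal D\mathcal Ey.
\]
Put $\delta=(1-\kappa^2)/4$. The windows $|\lambda/A_n-1|\le\delta$ are disjoint. Outside them, the diagonal operator $G$ with entries $A_j/(\lambda\mp A_j)$ has norm at most $1/\delta$. Thus $y=G\mathcal Ey$ forces $y=0$ when $\varepsilon_0<\delta$.

Now let $\lambda=A_n(1+\zeta)$, with $\zeta$ complex and $|\zeta|\le\delta$, and replace the entry of $G$ at $e_n$ by zero. The remaining entries are bounded by $C\min(1,A_j/A_n)$. A nonzero solution must be a multiple of $y=(I-G\mathcal E)^{-1}e_n$, and this vector is a solution exactly when
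\[
 \zeta=e_n^{\mathsf T}\mathcal Ey
 =e_n^{\mathsf T}\mathcal Ee_n+(\mathcal Ee_n)^{\mathsf T}(I-G\mathcal E)^{-1}G\,\mathcal Ee_n.
\]
For small $\varepsilon_0$, the right side has modulus less than $\delta$. By Rouch\'e's theorem there is exactly one root. It is holomorphic in $\mathcal E$, is real for real $\mathcal E$, and satisfies the first bound. Finally, $y-e_n=G\mathcal Ey$ and $\norm{\mathcal Ey}\le2\norm{\mathcal Ee_n}$, so $v_n=A_n^{1/2}\mathcal D^{-1/2}y$ satisfies the second.
\end{proof}

\subsection{Proof of the coordinate theorem}
\begin{proof}[Proof of Theorem~\ref{thm:ellipse}]
Constants depend only on $t_*$.

\medskip\noindent\emph{1. The divided difference.}
The generating function $g(x)=\sum_{n\ge0}P_n(x)u^n=(1-tu^2)/(1-xu+tu^2)$ satisfies $(1-tu^2)(g(x)-g(y))=u(x-y)g(x)g(y)$. Comparing coefficients gives
\[
 \frac{R_k(x)-R_k(y)}{x-y}=\sum_{i+j=k,\ i,j\ge0}P_i(x)P_j(y).
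\]
Write $x=J_t(\omega/\sqrt t)$ and $y=J_t(\omega'/\sqrt t)$. Put $\pi_0=1$ and
\begin{equation}\label{eq:pi}
 \pi_n(\omega)=t^{n/2}P_n(x)=\omega^n+t^{2n}\omega^{-n}\qquad(n\ge1).
\end{equation}
Then
\[
 \frac{f_\alpha(x)-f_\alpha(y)}{x-y}=1+S,\qquad S=\sum_{i+j\ge2}\alpha_{i+j}\pi_i(\omega)\pi_j(\omega').
\]
The Laurent series $\sum k_{ab}\omega^a\omega'^b$ with $\sup(1+|a|+|b|)^3|k_{ab}|<\infty$ form a Banach algebra under an equivalent norm, because the reciprocal weight is summable on $\mathbb Z^2$. In this algebra, $S$ has norm at most $C\norm\alpha$.

In particular, $|S|\le C\varepsilon$ when $x,y$ lie in the larger ellipse bounded by $J_t(\{|w|=t^{-1/2}\})$. Thus $f_\alpha$ is univalent there and $|f_\alpha'-1|\le C\varepsilon$. Cauchy's estimate gives $|f_\alpha''|\le C\varepsilon$ on $\overline{\Omega_t}$, so $D_{t,\alpha}$ is analytic and strictly convex. The logarithmic series gives
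\begin{equation}\label{eq:ell}
 \log(1+S)=\sum_{i,j\ge0}\ell_{ij}\pi_i(\omega)\pi_j(\omega'),\qquad
 |\ell_{ij}-\alpha_{i+j}|\le\frac{C\norm\alpha^2}{(i+j)^3}\quad(i,j\ge1).
\end{equation}
Here $\ell_{ij}$ is the Laurent coefficient of $\omega^i\omega'^j$, and is holomorphic in $\alpha$.

\medskip\noindent\emph{2. The matrix of the NP operator.}
Parametrise the boundary by $Z(w)=f_\alpha(J_t(w))$, where $w=e^{\ii\theta}$. Then
\[
 K\varphi(w)=\frac1{2\pi}\int\varphi(w')\dd_{w'}\arg(Z(w')-Z(w)),
\]
\[
 Z(w')-Z(w)=(w'-w)\Bigl(1-\frac t{ww'}\Bigr)(1+S).
\]
The factor $w'-w$ contributes a constant. For real $\varphi$, integration by parts therefore gives, modulo constants,
\[
 K\varphi=-\frac1{2\pi}\Im\int\Bigl(-\sum_{n\ge1}\frac{t^n}{n(ww')^n}+\log(1+S)\Bigr)\dd\varphi(w').
\]
Using \eqref{eq:orth} and \eqref{eq:ell}, we obtain, for complex $\xi$,
\[
 2K\Re(\xi P_n)=\Re\Bigl[\bar\xi\Bigl(t^nP_n+d_n^2\sum_{i\ge1}t^{(i+n)/2}\ell_{in}P_i\Bigr)\Bigr].
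\]
The expansion $\varphi=\Re\sum_n\xi_nP_n/d_n$ identifies real $H^{s+1/2}$ functions modulo constants with complex sequences in $\ell_s^2$. In these coordinates, $2K$ is the real-linear map
\[
 \xi\longmapsto A^{1/2}(I+E)A^{1/2}\bar\xi,\qquad A=\diag(t^n),\quad E_{ij}=d_id_j\ell_{ij}.
\]
Separating real and imaginary parts gives the operator of Lemma~\ref{lem:graded}, with $\kappa^2=t_*$ and
\[
 \mathcal E=\begin{pmatrix}\Re E&\Im E\\ \Im E&-\Re E\end{pmatrix}.
\]
Multiplication of $\xi$ by $\ii$ exchanges opposite eigenvalues.

\medskip\noindent\emph{3. The spectral map.}
By \eqref{eq:ell}, $|E_{ij}|\le C\norm\alpha\sqrt{ij}\,(i+j)^{-3}$. Hence
\[
 \norm{\mathcal E}\le C\norm\alpha,\qquad\norm{\mathcal Ee_n}^2\le C\norm\alpha^2n^{-3}.
\]
Lemma~\ref{lem:graded} proves (i) and gives
\[
 |d_n^{-2}\zeta_n-\Re\alpha_{2n}|\le C\norm\alpha^2n^{-3}.
\]
Thus $\norm{\Theta(\alpha)-\alpha}\le C\norm\alpha^2$.

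Since $\overline{E(\alpha)}=E(\bar\alpha)$, this bound persists when $\bar\alpha$ is replaced by an independent variable. A bounded map into a weighted $\ell^\infty$ space is holomorphic if its coordinates are. So $\Theta$ is analytic, and Cauchy's estimate gives $\norm{D\Theta-I}\le C\varepsilon$. The contraction principle proves (ii).

\medskip\noindent\emph{4. Similarity.}
The normalised eigenvectors form an orthogonal matrix with entries $O(\kappa^{|j-n|})$. This matrix and its transpose are bounded on every $\ell^2_s$. Thus $K$ is similar to its diagonal form on every Sobolev space modulo constants. By duality the same holds for $K^*$ on mean-zero densities. The smooth equilibrium density spans an invariant complement, with eigenvalue $1/2$. This proves (iii).

\medskip\noindent\emph{5. Equivalence classes.}
By \eqref{eq:graded}, the eigenfunctions of $K$ for $\lambda_n$ and $-\lambda_n$ can be normalised to equal $\cos n\theta+o(1)$ and $\sin n\theta+o(1)$, uniformly in $\theta$. An equivalence induces a diffeomorphism $h$ of the angle circle that intertwines the two operators, up to sign. The eigenvalues are simple, so corresponding eigenfunctions agree up to a factor and an additive constant. Comparing their maxima and minima gives, according to the sign,
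\[
 \cos nh(\theta)=\pm\cos n\theta+o(1)\qquad\text{or}\qquad \cos nh(\theta)=\pm\sin n\theta+o(1).
\]
The second alternative implies $\cos nh(0)\to0$, which contradicts $\cos2x=2\cos^2x-1$.

In the first, $\cos2nh(\theta)-\cos2n\theta\to0$. Multiplying by $e^{-2\ii n\theta}$ and averaging over $n$ shows that $h(\theta)\equiv\pm\theta$ modulo $\pi$. Hence $h$ comes from one of the four symmetries of $\Omega_t$. Conjugating $f_\alpha$ by that symmetry replaces $\alpha$ by one of the sequences in (iv), and reduces us to $h=\mathrm{id}$. The two matrices then coincide. By \eqref{eq:ell} and Cauchy's estimate, the map $\alpha\mapsto(\ell_{1,k-1})_{k\ge2}$ differs from the identity by a contraction. Therefore $\alpha=\beta$.
\end{proof}

\subsection{A full neighbourhood of the ellipse}
The parametrisation above loses no nearby analytic domains. Nonuniqueness therefore holds on an open set of exterior maps, and uniqueness holds among the doubly symmetric normalised maps in that set.

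\begin{proposition}\label{prop:open}
Let $0<t<t_*$ and $0<r<\sqrt t$. Suppose $\Psi-J_t$ is holomorphic and uniformly sufficiently small on $\{|w|>r\}$. Then the domain bounded by $\Psi(\{|w|=1\})$ is equivalent to some $D_{t',\alpha}$ with $t'\le t_*$ and $\norm\alpha<\varepsilon$. If $\Psi$ is odd with real coefficients, the equivalence is a dilation and $\alpha$ is as in Corollary~\ref{cor:ellipse}(c).
\end{proposition}
\begin{proof}
We may assume $r>t$. Let $\Psi\to J_t$ along a sequence, and fix $r<r_1<\sqrt t$. On $r_1\le|w|\le1$, the map $\Psi$ has exactly two critical points, with critical values near $\pm2\sqrt t$.

The hyperbolic distance between the foci of $\Omega_{t'}$ is continuous and strictly increasing in $t'$. We can therefore choose $t'$ and a conformal map $f$ from $\Omega_{t'}$ onto the domain that sends the foci to these critical values. By Carath\'eodory's kernel theorem, $t'\to t$ and $f\to\mathrm{id}$.

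Put $g=f^{-1}\circ\Psi$ on $r_1<|w|<1$. The function $g^2-4t'$ tends to $(w-t/w)^2$, and its only zeros are two double zeros. It thus has a square root tending to $w-t/w$. Then
\[
 h=\tfrac12\bigl(g+\sqrt{g^2-4t'}\bigr)
\]
tends to the identity and satisfies $J_{t'}\circ h=g$. Near the unit circle $g$ avoids the focal segment, so $|h|\to1$ as $|w|\to1$. By reflection, $h$ extends to $r_1<|w|<1/r_1$ and tends to the identity locally uniformly there.

The identity $f\circ J_{t'}=\Psi\circ h^{-1}$ now continues $f$ to the ellipse bounded by $J_{t'}(\{|w|=\rho\})$, for a fixed $\rho\in(t^{-1/2},1/r_1)$. On this ellipse, $f\to\mathrm{id}$. Write $f-\mathrm{id}=\sum e_nP_n$, with $P_n$ formed using $t'$. This equals a quadratic polynomial plus $\sum_{k\ge2}\gamma_kR_k$, where
\[
 \gamma_k=\sum_{l\ge0}t'^{\,l}e_{k+1+2l},\qquad \sup_k\rho^k|\gamma_k|\to0.
\]
The vector fields $1,z,z^2$ span the tangent space of the M\"obius group. By the implicit function theorem, composition with a M\"obius map tending to the identity removes the quadratic polynomial. The result is $f_\alpha$ with $\norm\alpha\to0$. In the symmetric case $f$ is odd and real, so a dilation suffices.
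\end{proof}

\section{Infinite-dimensional uniqueness and stability}\label{sec:cone}
\subsection{The cones and the inverse theorem}
Fix $0<t<1$. Let $\phi$ be the conformal map from $\Omega_t$ onto the unit disk with $\phi(0)=0$ and $\phi'(0)>0$. It sends the focal segment to an interval $[-r,r]$.

Let $h(\theta)=\sum_{k\in\mathbb Z}h_ke^{\ii k\theta}$, where $h_{-k}=h_k$ is real and $h_k=0$ for odd $k$. Define an even measure on $[-r,r]$ by
\[
 \int g\dd\mu_h=\frac{2t}\pi\int_0^\pi g(\phi(\xi))\,\phi'(\xi)^2h(\theta)\sin^2\theta\dd\theta,\qquad\xi=2\sqrt t\cos\theta,
\]
and set
\[
 \Psi_h(w)=w-\int\frac{\mathrm d\mu_h(x)}{w-x}=w+\sum_{n\ge1}a_nw^{-n}.
\]
The sequence $\avec(h)=(a_n)$ is real and linear in $h$, and its even entries vanish. For $m\in\N\cup\{\infty\}$, define the truncated convex cone
\[
 \mathcal C_m=\Bigl\{h:\ 0<h_0<\delta,\quad\sum_{k\ge1}k^2|h_k|<\varepsilon h_0,\quad h_k=0\text{ for }k\ge2m\Bigr\}.
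\]
It has dimension $m$. For finite $m$, the coefficients $a_1,a_3,\dots,a_{2m-1}$ are linear coordinates on it. Indeed, a nonzero $h$ of degree less than $2m$ gives a measure with at most $m-1$ sign changes on $(0,r)$, which cannot annihilate $1,x^2,\dots,x^{2m-2}$.

Write $D_h$ for the domain enclosed by $\Psi_h(\{|w|=1\})$, and $\Lambda_m(h)=(\lambda_n(D_h))_{n\le m}$.

\begin{theorem}[Dimension-free spectral recovery]\label{thm:main}
Fix $0<t<1$ and $s\ge0$. There are $\varepsilon,\delta,c,C>0$, depending only on $t$ and $s$, such that the following hold for every $m\in\N\cup\{\infty\}$.
\begin{enumerate}
\item[(i)] For $h\in\mathcal C_m$, the map $\Psi_h$ is the exterior conformal map of an analytic, strictly convex domain. All its positive NP eigenvalues are simple.
\item[(ii)] For $h,h'\in\mathcal C_m\cup\{0\}$,
\[
 c\norm{\avec(h)-\avec(h')}_{\ell^2_{s+1}}\le\norm{\Lambda_m(h)-\Lambda_m(h')}_{\ell^2_s}\le C\norm{\avec(h)-\avec(h')}_{\ell^2_{s+1}}.
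\]
\item[(iii)] For the same $h,h'$, the Hausdorff distance satisfies
\[
 d_H(\partial D_h,\partial D_{h'})\le C\norm{\Lambda_m(h)-\Lambda_m(h')}_{\ell^2_s}.
\]
\end{enumerate}
\end{theorem}

The case $s=0$ uses the ordinary Euclidean distance between eigenvalue lists. For the rest of this section, $\tau=h_0$, we take $\varepsilon$ and $\delta$ small, and constants depend only on $t$ and $s$.

\subsection{The Grunsky operator in a Chebyshev basis}
We have
\[
 \frac{\Psi_h(w)-\Psi_h(z)}{w-z}=1+S,\qquad S=\int\frac{\mathrm d\mu_h(x)}{(w-x)(z-x)}.
\]
On a fixed neighbourhood of $\{|w|,|z|\ge1\}$, both $S$ and $\Psi_h(w)-w$ are $O(\tau)$. This gives univalence, analyticity and strict convexity.

By \eqref{eq:orth}, the functions $F_n=(P_n\circ\phi^{-1}-P_n(0))/d_n$ form an orthonormal basis of the Dirichlet space of holomorphic functions on the disk that vanish at zero. They have real Taylor coefficients. Hence the matrix $H$ defined by
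\[
 \log(1+S)=\sum_{i,j\ge1}H_{ij}F_i(1/w)F_j(1/z)
\]
is orthogonally equivalent to $-B$.

Differentiating the reproducing kernel $-\log(1-xu)=\sum F_n(x)F_n(u)$ gives $(w-x)^{-1}=\sum F_n'(x)F_n(1/w)$. Since $P_n'(2\sqrt t\cos\theta)=nt^{(n-1)/2}\sin n\theta/\sin\theta$,
\begin{equation}\label{eq:M}
 \int F_i'F_j'\dd\mu_h=\frac{ij}{d_id_j}M_{ij},\qquad M_{ij}=t^{(i+j)/2}(h_{i-j}-h_{i+j}).
\end{equation}
Introduce $\omega$ by $\phi^{-1}(1/w)=J_t(\omega/\sqrt t)$, and $\omega'$ from $z$ in the same way. The circle $|w|=1$ becomes $|\omega|=\sqrt t$. With $\pi_n$ as in \eqref{eq:pi},
\begin{equation}\label{eq:S}
 S=\sum_{i,j\ge1}(h_{i-j}-h_{i+j})\chi_i(\omega)\chi_j(\omega'),\qquad
 \chi_n=\frac{\pi_n-2t^n\cos(n\pi/2)}{1-t^{2n}}.
\end{equation}
If $\ell_{ab}$ are the Laurent coefficients of $\log(1+S)$ in $\omega,\omega'$, then $H_{ij}=d_id_jt^{(i+j)/2}\ell_{ij}$ for $i,j\ge1$.

\begin{lemma}[Relative diagonalisation]\label{lem:diag}
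Put
\[
 \sigma_n=\frac{1-(1-\tau)^n}n,\qquad A_n=\frac{nt^n}{1-t^{2n}}\,\sigma_n.
\]
For $h\in\mathcal C_\infty$, we have $H=A^{1/2}(I+E)A^{1/2}$ with $\norm E\le C(\varepsilon+\tau)$. Moreover, $A_{n+1}\le\kappa^2A_n$ for some $\kappa<1$ depending only on $t$.
\end{lemma}
\begin{proof}
For a Laurent series $k=\sum k_{ab}\omega^a\omega'^b$, put $|k|_{ab}=t^{-(a^-+b^-)/2}|k_{ab}|$, where $a^-=\max(-a,0)$. Define
\begin{gather*}
 \norm k_0=\sum|k|_{ab},\qquad\norm k_1=\sum(1+|a|+|b|)|k|_{ab},\\
 \norm k_*=\sum_{d\in\mathbb Z}\ \sup_{a-b=d}(\tau^{-1}+|a|+|b|)|k|_{ab}.
\end{gather*}
Series with $\norm k_0<\infty$ converge absolutely on $|\omega|=|\omega'|=\sqrt t$. The first two norms are submultiplicative, and the triangle inequality for the weights gives
\[
 \norm{kl}_*\le\norm k_*\norm l_0+\norm k_0\norm l_*,\qquad
 \norm{kl}_*\le\norm k_*\norm l_1,\qquad\norm l_*\le\tau^{-1}\norm l_1.
\]

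Let $p=\omega\omega'$ and $g=\sum_{k\ge1}h_k(\omega^k+\omega'^k)$. Summing the Toeplitz part $\sum_{i,j\ge1} h_{i-j}\omega^i\omega'^j$ of \eqref{eq:S} gives
\[
 S=\frac{p(\tau+g)}{1-p}+S_1,\qquad\norm g_1\le C\varepsilon\tau.
\]
Since $\norm{\chi_n-\omega^n}_1\le Cnt^n$, the cone condition implies
\[
 \norm{S_1-\tau S_0}_1\le C\varepsilon\tau,\qquad
 S_0=\sum_{n\ge1}\bigl(\chi_n(\omega)\chi_n(\omega')-p^n\bigr),\qquad\norm{S_0}_1\le C.
\]
The series $G=(1-(1-\tau)p)^{-1}$ satisfies $\norm G_0=1/\tau$, $\norm G_*\le2/\tau$ and $(1-p)G=1-\tau pG$. Thus
\[
 1+S=\frac{1-(1-\tau)p}{1-p}\,(1+Z),\qquad Z=S_1+Gp(g-\tau S_1),
\]
where
\[
 \norm Z_0+\norm{Z-\tau S_0}_*\le C(\varepsilon+\tau),\qquad\norm Z_*\le C.
\]
Using $\norm{Z^n}_*\le n\norm Z_0^{n-1}\norm Z_*$, we conclude that
\[
 \Bigl\lVert\log(1+S)-\sum_{n\ge1}\sigma_np^n-\tau S_0\Bigr\rVert_*\le C(\varepsilon+\tau).
\]

For $i,j\ge1$, the coefficient of $\omega^i\omega'^j$ in $S_0$ is $\delta_{ij}((1-t^{2i})^{-2}-1)$. Also, $0\le\tau-\sigma_n\le n\tau^2$. Therefore
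\[
 \ell_{ij}=\delta_{ij}\sigma_i(1-t^{2i})^{-2}+r_{ij}\quad(i,j\ge1),\qquad\norm r_*\le C(\varepsilon+\tau).
\]
This is the required factorisation, with $|E_{ij}|\le|r_{ij}|/\sqrt{\sigma_i\sigma_j}$. Since $1/\sigma_n\le n+\tau^{-1}$, summing over diagonals gives $\norm E\le\norm r_*$.

Finally, $\sigma_n$ is decreasing. The sequence $nt^n/(1-t^{2n})=n/(2\sinh(n|\log t|))$ is strictly decreasing, and its successive ratios tend to $t$. This gives $\kappa$.
\end{proof}

Apply Lemma~\ref{lem:graded} with $\mathcal E=E\oplus(-E)$. The eigenvalues $2\lambda_n$ of $H$ are simple, which completes part (i). Their eigenvectors satisfy
\begin{equation}\label{eq:local}
 |(v_n-e_n)_j|\le C(\varepsilon+\delta)\kappa^{|j-n|}.
\end{equation}

\subsection{Proof of the inverse theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the linear coordinates $y_n=t^n(h_0-h_{2n})$, with $y_0=0$. By \eqref{eq:M},
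\begin{equation}\label{eq:My}
 M_{ij}=y_{(i+j)/2}-t^{\min(i,j)}y_{|i-j|/2}
\end{equation}
when $i+j$ is even, and $M_{ij}=0$ otherwise.

\medskip\noindent\emph{1. Comparison with Laurent coefficients.}
We claim that, for every $h$ in the linear span of $\mathcal C_\infty$,
\begin{equation}\label{eq:equiv}
 \norm{\avec(h)}_{\ell^2_{s+1}}\asymp\norm y_{\ell^2_{s+1}}.
\end{equation}
Put $Q_n=P_n'/n$, so that $(W-t/W)Q_n(J_t(W))=W^n-t^nW^{-n}$. For holomorphic functions on the disk and on $\Omega_t$, the boundary $H^{-s-1}$ norms are equivalent to the $\ell^2_{-s-1}$ norms of the coefficients in the bases $x^{n-1}$ and $Q_n$. The map $g\mapsto\phi'^2\,(g\circ\phi)$ is an isomorphism between these spaces, because $\phi$ is an analytic diffeomorphism of the closures.

The functional $g\mapsto\int g\dd\mu_h$ takes the value $-a_n$ on $x^{n-1}$. Transported to $\Omega_t$, it takes the value $M_{n1}$ on $Q_n$. Its two dual norms are comparable, so $\norm\avec_{\ell^2_{s+1}}\asymp\norm{(M_{n1})}_{\ell^2_{s+1}}$. The nonzero entries are $M_{2n-1,1}=y_n-ty_{n-1}$. Since $t<1$, this proves \eqref{eq:equiv}.

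\medskip\noindent\emph{2. The derivative of the matrix.}
Let dots denote derivatives along the segment from $h$ to $h'$ in $\mathcal C_m$, and put $Y=\norm{\dot y}_{\ell^2_{s+1}}$. In the variables $W=\omega/\sqrt t$ and $W'=\omega'/\sqrt t$,
\[
 S=\sum_{i,j\ge1}M_{ij}\,\frac{W^i+t^iW^{-i}-P_i(0)}{1-t^{2i}}\,\frac{W'^j+t^jW'^{-j}-P_j(0)}{1-t^{2j}}.
\]
For Laurent series in $W,W'$, define
\[
 \norm k_\diamond^2=\sup_{d\in\mathbb Z}\sum_{a-b=d}(1+|a|+|b|)^{2s+2}|k_{ab}|^2.
\]
By \eqref{eq:My}, the terms of $\dot S$ with two positive exponents have norm at most $CY$. In particular, $(i+j)^{s+1}|\dot M_{ij}|\le CY$. For fixed $i$, the terms containing $t^iW^{-i}-P_i(0)$ meet each diagonal at most six times, and so have norm at most $Ct^{i/2}Y$. Summing over $i$, and arguing symmetrically in $j$, gives $\norm{\dot S}_\diamond\le CY$.

Multiplication by $l$ has $\diamond$-operator norm at most $\sum(1+|a|+|b|)^{s+1}|l_{ab}|$. For $l=S$, this sum is $O(\tau)$, since $|M_{ij}|\le C\tau t^{(i+j)/2}$. Hence
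\[
 \norm{\dot S/(1+S)-\dot S}_\diamond\le C\delta Y.
\]
Now $\dot H_{ij}$ is $d_id_j$ times the coefficient of $W^iW'^j$ in $\dot S/(1+S)$. It follows that
\begin{equation}\label{eq:Hdot}
 \sup_d\sum_{i-j=d}(i+j)^{2s}|\dot H_{ij}|^2\le CY^2,\qquad
 \Bigl\lVert\Bigl(\dot H_{nn}-\frac{n\dot y_n}{1-t^{2n}}\Bigr)_n\Bigr\rVert_{\ell^2_s}\le C\delta Y.
\end{equation}

\medskip\noindent\emph{3. Integration along the segment.}
The derivative of a simple eigenvalue is $2\dot\lambda_n=v_n^{\mathsf T}\dot Hv_n/\norm{v_n}^2$. By \eqref{eq:local},
\[
 |2\dot\lambda_n-\dot H_{nn}|\le C(\varepsilon+\delta)\sum_{p,q>-n}\kappa^{|p|+|q|}|\dot H_{n+p,n+q}|.
\]
Apply Minkowski's inequality and \eqref{eq:Hdot}, and integrate. Writing $\Delta$ for the difference between the endpoints, we obtain
\begin{equation}\label{eq:secant}
 \Bigl\lVert\Bigl(2\Delta\lambda_n-\frac{n\,\Delta y_n}{1-t^{2n}}\Bigr)_n\Bigr\rVert_{\ell^2_s}\le C(\varepsilon+\delta)\norm{\Delta y}_{\ell^2_{s+1}}.
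\end{equation}
If $m$ is finite, then $\Delta y_n=t^{n-m}\Delta y_m$ for $n\ge m$. Thus, for every $m\le\infty$,
\[
 \norm{\Delta y}_{\ell^2_{s+1}}\le C\norm{(\Delta y_n)_{n\le m}}_{\ell^2_{s+1}},
\]
with $C$ independent of $m$. Restrict \eqref{eq:secant} to $n\le m$ and choose $\varepsilon+\delta$ small enough to absorb the error. Together with \eqref{eq:equiv}, this proves (ii) on $\mathcal C_m$.

The vertex is included by letting $h'\to0$ along a ray, since $\lambda_n\le C\tau nt^n$. Finally, $d_H\le\sum|\Delta a_n|\le C\norm{\Delta\avec}_{\ell^2_1}$ gives (iii).
\end{proof}

\section{Cassini ovals are spectrally determined}\label{sec:cassini}
For $0<c<1/2$, let $O_c=\{z:|z^2-2c|<1\}$. Its exterior conformal map is $\Psi_c(w)=\sqrt{w^2+2c}$. For small $c$, it is analytic, strictly convex and within $O(c^2)$ of the ellipse $\Omega_c$. As for other lemniscates \cite{EKS}, its NP operator has an infinite-dimensional kernel. The proof below rests on the fact that this kernel cannot open without increasing the trace norm.

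\begin{theorem}[A sharp inequality and global uniqueness]\label{thm:cassini}
There is $c_0>0$ with the following property. If $0<c<c_0$ and $D$ is any bounded smooth Jordan domain with $\lambda_1(D)=\lambda_1(O_c)$, then
\[
 \sum_j\lambda_j(D)\ge\sum_j\lambda_j(O_c).
\]
Equality holds if and only if $D$ is equivalent to $O_c$. In particular, the NP spectrum determines $O_c$ among all smooth Jordan domains, up to equivalence.
\end{theorem}

\begin{proof}
All constants are absolute, $c$ is small, and $\norm\cdot_1$ now denotes the trace norm. Let $k(w,z)$ be the series in \eqref{eq:grunsky}. Applying $-(w\partial_w+z\partial_z)$ gives
\begin{equation}\label{eq:R}
 \mathcal R(w,z):=\sum(i+j)b_{ij}w^{-i}z^{-j}=\frac{w\Psi'(w)-z\Psi'(z)}{\Psi(w)-\Psi(z)}-1.
\end{equation}

\noindent\emph{1. The Cassini matrix.}
For $\Psi_c$, formula \eqref{eq:R} gives $\mathcal R=2c/(\Psi_c(w)\Psi_c(z))$. Write $1/\Psi_c=\sum g_iw^{-i}$, so that $g_i=0$ for even $i$ and $g_{2l+1}=\binom{-1/2}l(2c)^l$. The Grunsky matrix is then
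\[
 (B_c)_{ij}=c\,\frac{2\sqrt{ij}}{i+j}\,g_ig_j.
\]
It is positive semidefinite, because $(1/(i+j))$ is. Hence
\[
 c\le s_1(B_c)\le\norm{B_c}_1=\Tr B_c\le c+2c^3.
\]
The family $B_c/c$ is analytic and equals $e_1e_1^{\mathsf T}$ at zero. So $s_1(B_c)$ and $\Tr B_c$ both have derivative $1+O(c)$. The eigenvalue equation shows that the real unit eigenvector $\psi$ for $s_1(B_c)$ is supported on odd indices and satisfies
\begin{equation}\label{eq:psi}
 |\psi_i|\le|g_i|\,\norm g_{\ell^2}\le2(2c)^{(i-1)/2}.
\end{equation}

From now on, suppose that the Grunsky matrix $B$ of $D$ satisfies $s_1(B)=s_1(B_c)$ and $\norm B_1\le\Tr B_c$. It suffices to show that $D$ is equivalent to $O_c$. Write $s_n=s_n(B)$, and note that $s_2\le2c^3$.

\medskip\noindent\emph{2. Normalisation.}
Let $f$ map the unit disk conformally onto the exterior of $D$ in the Riemann sphere, and let $S_f$ be its Schwarzian derivative. By smoothness, $(1-|u|^2)^2|S_f(u)|$ attains its maximum inside the disk. Compose on both sides with M\"obius maps so that the maximum occurs at zero and $f(u)=\Psi(1/u)$, where $\Psi(w)=w+\sum_{n\ge1}a_nw^{-n}$. This replaces $D$ by an equivalent domain. Since $S_f(u)=-6a_1-24a_2u+\cdots$, we have $a_2=0$. After a rotation, $a:=a_1>0$.

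Nehari's theorem \cite{Nehari} states that $\sup(1-|u|^2)^2|S_f|\le2$ implies univalence. Grunsky's inequality \cite{Pommerenke} states that a univalent $\Psi$ has $\norm B\le1$. Apply both to the normalised map with Schwarzian $\zeta S_f/(3a)$, for $|\zeta|<1$. Its Grunsky matrix is holomorphic in $\zeta$ and vanishes at zero, so Schwarz's lemma gives $s_1\le3a$. Also $a=B_{11}\le s_1$. Thus $c/3\le a\le2c$.

We next show that
\begin{equation}\label{eq:wiener}
 N:=\sum n|a_n|\le Cc.
\end{equation}
Put $T=\sum_{i,j\ge1}a_{i+j-1}w^{-i}z^{-j}$, and let $T'$ be the same series with the extra factor $i+j$. Then $k=-\log(1-T)$ and $\mathcal R=T'/(1-T)$. The absolute coefficients of $T$ sum to $N$. Those of $T'$ sum to at most $2N$ on each diagonal $i-j=d$, and to at least $N$ on the diagonals $d=0,1$ together. Those of $\mathcal R$ sum to at most $5\norm B_1$ on these two diagonals. Hence, if $N<1$,
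\[
 N\le5\norm B_1+\frac{4N^2}{1-N}.
\]
The maps $r\Psi(w/r)$, $0<r\le1$, have Grunsky matrices $(r^{i+j}B_{ij})$, whose trace norms are at most $\norm B_1$. Continuity in $r$, starting from $N=0$, proves \eqref{eq:wiener}.

\medskip\noindent\emph{3. A linear lower bound for the trace norm.}
With $b_{0,2}=0$, define
\[
 \Phi(\Psi)=\sum_{n\text{ odd}}n\,(b_{nn}-b_{n-1,n+1}),\qquad\delta=\norm B_1-\Re\Phi(\Psi).
\]
Note that $\Phi(\Psi_a)=\Tr B_a$. For a complex unit vector $v$, put $x_i=v_i/\sqrt i$ and $x_0=0$. Then
\[
 \gamma(v):=1-\Re\sum_{n\text{ odd}}(v_n^2-nx_{n-1}x_{n+1})
 \ge\frac12\sum_{n\text{ odd}}n\bigl(|x_{n+1}|-|x_{n-1}|\bigr)^2,
\]
as one sees by expanding the squares. By Cauchy--Schwarz, $|x_i|^2\le i\gamma(v)$ for even $i$. Also $\gamma(v)\le2$.

Take the Takagi decomposition $B=\sum s_nv^{(n)}(v^{(n)})^{\mathsf T}$, with orthonormal $v^{(n)}$. It gives $\delta=\sum s_n\gamma(v^{(n)})$. Consequently $0\le\delta\le Cc$, and
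\begin{equation}\label{eq:evenrow}
 |b_{2j}|\le\sqrt{2j}\,\delta\qquad(j\text{ even}).
\end{equation}
Let $B'$ be the sum of the terms with $n\ge2$. Then
\[
 \norm{B'e_2}^2=\sum_{n\ge2}s_n^2|v^{(n)}_2|^2\le4s_2\delta.
\]
Since $a\ge s_1/3$ and $\norm{B'}\le2c^3$, we have $|v^{(1)}_1|\ge1/2$. The condition $B_{12}=\sqrt2a_2=0$ gives $s_1|v^{(1)}_2|\le2\norm{B'e_2}$. Therefore
\begin{equation}\label{eq:row}
 \norm{Be_2}^2\le Cc^3\delta.
\end{equation}

The coefficient of $z^{-2}$ in \eqref{eq:grunsky} gives $\Psi^2=\Psi_a^2+\rho$, where $\rho=2\sum_jb_{2j}w^{-j}$. Put
\[
 \eta=\Psi-\Psi_a=\sum_{j\ge3}\eta_jw^{-j},\qquad\beta^2=\sum j|\eta_j|^2,
\]
and let $\eta_o$ be the odd part of $\eta$. By \eqref{eq:wiener}, the function $1/(\Psi+\Psi_a)$ is uniformly Lipschitz on the unit circle, so it multiplies $H^{1/2}$ boundedly. Now $\eta=\rho/(\Psi+\Psi_a)$, and $2\Psi_a\eta_o$ is the even part of $\rho-\eta^2$. Thus \eqref{eq:row} and \eqref{eq:evenrow} give
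\begin{equation}\label{eq:eta}
 \beta^2\le Cc^3\delta,\qquad\sup_{|w|\ge2}|\eta_o|\le C\delta.
\end{equation}

\medskip\noindent\emph{4. The change in $\Phi$.}
We claim that
\begin{equation}\label{eq:Phi}
 |\Phi(\Psi)-\Phi(\Psi_a)|\le Cc\delta.
\end{equation}
Comparison of Fourier coefficients shows that
\[
 \Phi=-\frac18\sum_{\epsilon=\pm1}\bigl\langle(w-z)^2\mathcal R(w,z)\bigr\rangle,\qquad z=\epsilon/w,
\]
where the brackets denote the mean over $|w|=1$. Consider the maps $\Psi_a+\sigma\eta$, $0\le\sigma\le1$, all of which satisfy \eqref{eq:wiener}. Let $Y$ and $X$ be the numerator and denominator in \eqref{eq:R}, and put $q=(w-z)/X$. Differentiation in $\sigma$ gives
\[
 (w-z)^2\dot{\mathcal R}=(w-z)q\dot Y-q^2Y\dot X,\qquad
 (w-z)^2\ddot{\mathcal R}=-2q^2\dot X\dot Y+\frac{2q^3Y\dot X^2}{w-z}.
\]

At $\sigma=0$, write $\dot\Phi=\sum_{j\ge3}c_j\eta_j$. If $a$ were zero, every $c_j$ would vanish, because $\dot b_{ij}$ would equal $\eta_{i+j-1}$. The functions $q$ and $Y$ are holomorphic on $1/4\le|w|\le4$, and differ there by $O(c)$ from their values for $a=0$. Hence $|c_j|\le Cc\,j4^{-j}$. The substitution $\Psi(w)\mapsto-\Psi(-w)$ preserves $\Psi_a$ and $\Phi$, so $c_j=0$ for even $j$. For odd $j$, \eqref{eq:eta} gives $|\eta_j|\le C2^j\delta$. Thus $|\dot\Phi|\le Cc\delta$ at $\sigma=0$.

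For the second derivative, write $w=\sqrt\epsilon\,e^{\ii\theta}$ and $z=\sqrt\epsilon\,e^{-\ii\theta}$. Then $\dot X$ is odd in $\theta$, the function $q$ is even, and
\[
 \norm{\dot X}_{H^{1/2}}+\norm{\dot Y}_{H^{-1/2}}\le C\beta,\qquad
 |q|+|Y|+|\sin\theta\,\partial_\theta q|\le C.
\]
For odd periodic $u$, Hardy's inequality gives $\norm{u/\sin\theta}_{L^2}\le C\norm{u'}_{L^2}$. Interpolating between the odd subspaces of $L^2$ and $H^1$, we obtain
\[
 \norm{q^2u}_{H^{1/2}}+\norm{|\sin\theta|^{-1/2}u}_{L^2}\le C\norm u_{H^{1/2}}.
\]
Taking $u=\dot X$ gives $|\ddot\Phi|\le C\beta^2$ for $0\le\sigma\le1$. Taylor's formula and \eqref{eq:eta} prove \eqref{eq:Phi}.

\medskip\noindent\emph{5. The change in the first singular value.}
We claim that
\begin{equation}\label{eq:s1}
 s_1\le s_1(B_a)+Cc\delta.
\end{equation}
Let $\psi$ be the leading eigenvector of $B_a$, and let $k_a$ be the Grunsky kernel of $\Psi_a$. Then
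\[
 k-k_a=-\log\Bigl(1+\frac{\eta(w)-\eta(z)}{\Psi_a(w)-\Psi_a(z)}\Bigr).
\]
For $|w|=2$ and $|z|=1$, the denominator is bounded away from zero and the fraction is $O(c)$. So $k-k_a$ has $H^{1/2}$ norm at most $C\beta$ in $z$. Cauchy's formula in $w$ gives $\norm{(B-B_a)e_i}\le C\sqrt i\,2^i\beta$. By \eqref{eq:psi},
\[
 \norm{(B-B_a)\psi}\le C\beta.
\]

For $|w|=2$ and $|z|=3$, we can linearise the logarithm with error $O(\beta^2)$. The even part of $\eta$ contributes to the linear term only when $i+j$ is odd. For odd $i$ and $j$, \eqref{eq:eta} therefore gives $|(B-B_a)_{ij}|\le C\sqrt{ij}\,3^{i+j}\delta$. Since $(B-B_a)_{11}=0$, \eqref{eq:psi} shows that $\vartheta=\Re\psi^{\mathsf T}B\psi$ satisfies
\[
 |\vartheta-s_1(B_a)|\le Cc\delta.
\]
In particular, $\vartheta-s_2\ge c/4$.

We now use the argument of the Kato--Temple inequality \cite{Kato}. The map $\mathcal B\xi=B\bar\xi$ is self-adjoint on $\ell^2$ regarded as a real Hilbert space, and its nonzero eigenvalues are $\pm s_n$. Testing $(\mathcal B-s_1)(\mathcal B-s_2)\ge0$ on $\psi$ gives
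\[
 (s_1-\vartheta)(\vartheta-s_2)\le\norm{(\mathcal B-\vartheta)\psi}^2\le\norm{(B-B_a)\psi}^2\le Cc^3\delta.
\]
This proves \eqref{eq:s1}.

\medskip\noindent\emph{6. Conclusion.}
Since $s_1=s_1(B_c)$, estimate \eqref{eq:s1} and the derivative bounds of Step~1 give $\Tr B_c-\Tr B_a\le Cc\delta$. Together with \eqref{eq:Phi}, this yields
\[
 0\le\delta\le\Tr B_c-\Re\Phi(\Psi)\le Cc\delta.
\]
For small $c$ we must have $\delta=0$. Then \eqref{eq:eta} gives $\Psi=\Psi_a$, and equality of the first singular values gives $a=c$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Spectral determination can change between domains that agree to first order at the disk. The ellipse $\Omega_c$ has an infinite-dimensional isospectral family, whereas for small $c$ the nearby oval $O_c$ has no inequivalent isospectral partner.

Theorem~\ref{thm:main} gives cones on which recovery is independent of dimension. They consist of doubly symmetric maps and differ from the cones of \cite{AC}, so the theorem does not bound the constants for every direction considered there. By Corollary~\ref{cor:ellipse}(a), a single axis of symmetry cannot give uniqueness near an ellipse once all coefficients are free. The isospectral boundaries constructed here are analytic; unlike those in \cite{AC}, they are not shown to be algebraic.

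We have not classified the spectrally determined domains, and two questions stand out. Does Theorem~\ref{thm:cassini} hold for all $0<c<1/2$? Does a generic analytic domain admit nontrivial isospectral deformations? Proposition~\ref{prop:open} answers the second question only in a neighbourhood of each noncircular ellipse.

\end{document}
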